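\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NRA}{\mathrm{NRA}}
\newcommand{\DRSArm}{\mathrm{DRSA}^{\mathit{rm}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Complete Determinization of Register Automata\\ into Register Set Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

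\begin{document}
\maketitle

\begin{abstract}
Deterministic register set automata (DRSAs) were proposed by Havlena et al.\ for matching regexes with single-letter backreferences without backtracking. Their determinization of register automata may fail, and it is guaranteed to succeed when the input has one register and no disequality guards. We show that either of these two restrictions alone admits a \emph{complete} procedure, which returns an equivalent DRSA whenever one exists. Without disequality guards, we can even decide whether a given number of set registers suffices. If the DRSA may also remove the current value from a register, we characterize the determinizable automata of this class by a Myhill--Nerode style condition and give an explicit subset construction. The completeness result cannot be improved: determinizability is $\Sigma_1$-complete for both classes, already for two registers without disequalities, and it is $\Sigma_2$-complete for two registers with disequalities.
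\end{abstract}

\section{Introduction}

Regexes with backreferences are usually matched by backtracking, which exposes the matcher to denial-of-service attacks. For plain regexes, the remedy is determinization. Havlena, Hol\'ik, Leng\'al, Va\v{s}\'ak, and Gul\v{c}\'ikov\'a~\cite{HHLVG} carried this remedy over to single-letter backreferences. They translate a regex into a nondeterministic \emph{register automaton} (NRA) without disequality guards. They then try to convert it into a \emph{deterministic register set automaton} (DRSA), whose registers hold sets of values and whose size does not depend on the size of the data domain.

The conversion is sound, but it may give up. It is proved to succeed for NRAs with one register and no disequality guards, and the closure properties of DRSAs extend this to Boolean combinations of such automata. A failure on another input does not tell us whether a DRSA exists. Consider the regexes
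\begin{center}
$R_1={}$\verb!/(.).*(.).*;(\1\2|\2\1)/! \qquad and \qquad $R_2={}$\verb!/(.)(.).*\1\2/!.
\end{center}
In both, the possible contents of the two capture groups do not form a Cartesian product, which is one of the situations where the algorithm of~\cite{HHLVG} stops. For $R_1$, however, it is enough to remember which letters have occurred once and which at least twice, and a DRSA can do that. For $R_2$, no DRSA exists. Enlarging the class of inputs that can be handled is listed in~\cite{HHLVG} as future work.

In this paper, we determine how far determinization can go. We call a procedure \emph{complete} for a class of NRAs if it returns an equivalent DRSA for every member that has one. On the other members, it fails or runs forever. We write $\NRA_k$ for automata with at most $k$ registers and add the superscript~$=$ if there are no disequality guards.

\begin{theorem}\label{thm:main}
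There is a complete determinization procedure for $\NRA^=$, with any number of registers, and one for $\NRA_1$, with any guards. For $\NRA^=$, the result has the least possible number of registers. Neither procedure can be made to terminate on all inputs, and no complete procedure exists for $\NRA_2$. More precisely, the associated decision problems have the status given in Table~\ref{tab:main}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Determinizability of a given NRA. The number $r$ is part of the input. The entry ``always yes'' is from~\cite{HHLVG}.}\label{tab:main}
\smallskip
\begin{tabular}{lll}
\toprule
Input & Is there an equivalent DRSA? & Is there one with $r$ registers?\\
\midrule
$\NRA^=_1$ & always yes & decidable\\
$\NRA^=_k$ ($k\ge2$), $\NRA^=$ & $\Sigma_1$-complete & decidable\\
$\NRA_1$ & $\Sigma_1$-complete & undecidable\\
$\NRA_k$ ($k\ge2$), $\NRA$ & $\Sigma_2$-complete & undecidable\\
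\bottomrule
\end{tabular}
\end{table}

\paragraph{Contribution.}
Theorem~\ref{thm:main} is obtained from the first three of the following results.
\begin{enumerate}
\item An $\NRA^=$ has an equivalent DRSA \emph{with removal} if and only if its language has finite \emph{width}, i.e., its residuals distinguish boundedly many kinds of values. An explicit subset construction builds this automaton (Sections~\ref{sec:width} and~\ref{sec:constr}).
\item It is decidable whether a DRSA with removal has an equivalent DRSA with $r$ registers (Section~\ref{sec:removal}), and whether an $\NRA_1$ and a DRSA are equivalent (Section~\ref{sec:one}).
\item We prove all the lower bounds in Table~\ref{tab:main} (Section~\ref{sec:limits}).
\item For a fixed DRSA, with or without removal, matching takes linear time even over an infinite data domain (Section~\ref{sec:match}). The general bound in~\cite{HHLVG} is quadratic.
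\end{enumerate}
The procedures in item~2 are exhaustive searches, and we make no claim about their efficiency.

\section{Preliminaries}

\paragraph{Data Words.}
We fix a finite set $\Sigma$ of \emph{labels} and a countably infinite set $\D$ of \emph{values}. A word is a finite sequence of letters $\pr ad\in\Sigma\times\D$. A map $\D\to\D$ acts on words, languages, and configurations by replacing values. \emph{Renaming} means applying a permutation. We write $(d\,e)$ for a transposition and $\Sym(X)$ for the permutations that fix all values outside $X$. An object \emph{avoids} $X$ if no value from $X$ occurs in it. The \emph{residuals} of a language $K$ are the languages $u^{-1}K=\{v\mid uv\in K\}$.

\paragraph{Register Automata \cite{KF,HHLVG}.}
An NRA has a finite set $Q$ of states, some initial and some final, and finitely many registers. Each register holds a value or $\bot$, and initially $\bot$. A transition reads a letter with a given label. It requires the value to equal the contents of certain registers (\emph{equality guards}) and to differ from the contents of certain others (\emph{disequality guards}). It then assigns to every register the old content of some register, the value read, or $\bot$. A \emph{configuration} $\gamma$ consists of a state and the register contents. We write $L(\gamma)$ for the language accepted from $\gamma$ and put $L(C)=\bigcup_{\gamma\in C}L(\gamma)$. DRA stands for a deterministic NRA.

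\paragraph{Register Set Automata \cite{HHLVG}.}
A DRSA has finitely many states, one of them initial and some final, and finitely many registers. Each register holds a set of values and is initially empty. The \emph{region} $\rho(d)$ of a value is the set of registers containing it. On reading $\pr ad$, the transition is selected by the state, $a$, and $\rho(d)$. It assigns to every register a union of registers, to which it may add $d$. In a DRSA \emph{with removal} ($\DRSArm$), it may instead delete $d$ from this union. We assume, by adding a sink, that a transition always exists. Both models are closed under Boolean operations, and complementation needs no new registers.

\begin{fact}[\cite{HHLVG}]\label{fact:known}
Every DRA and every $\NRA^=_1$ has an equivalent DRSA. Emptiness is decidable for register set automata with removal, and hence so is equivalence of $\DRSArm$s.
\end{fact}

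\paragraph{Counting.}
A \emph{coloured configuration} consists of a control part from a finite set and a colouring of $\D$ by finitely many colours, in which almost all values have a designated \emph{blank} colour. A configuration of a $\DRSArm$ is an example: the colours are the regions, and $\emptyset$ is blank. Up to renaming, a coloured configuration is given by its control part and the vector counting its non-blank colours. We write $x\preceq y$ if the control parts agree and the vector of $x$ is componentwise at most that of $y$.

If $x\preceq y$, then, after renaming, $x$ arises from $y$ by blanking a finite set $Z$ of values. A $\DRSArm$ inspects only the regions of the values that it reads, which gives the following.

\begin{fact}\label{fact:sub}
On words that avoid $Z$, a $\DRSArm$ sees the same regions and takes the same transitions from $x$ as from $y$. Every word can be made to avoid $Z$ by a permutation that fixes all non-blank values of $x$.
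\end{fact}

By Dickson's lemma, every infinite sequence of coloured configurations has an infinite $\preceq$-nondecreasing subsequence. Consequently, upward closed and downward closed sets are definable in Presburger arithmetic. We also use Maclagan's theorem~\cite[Theorem~1.2]{Maclagan}: every family of downward closed subsets of $\mathbb N^n$ that are pairwise incomparable under inclusion is finite. It applies to $\preceq$, since the control part can be encoded by a unit vector in extra coordinates.

\section{Width of a Data Language}\label{sec:width}

Values $d$ and $e$ are \emph{twins} in a language $K$ if $(d\,e)K=K$. This is an equivalence relation. A permutation that maps every twin class to itself preserves $K$, because on the values of any single word it agrees with a product of transpositions of twins. The \emph{width} of $K$ is the supremum, over all words $u$, of the number of twin classes of $u^{-1}K$.

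\begin{lemma}\label{lem:width}
The language of a $\DRSArm$ with $r$ registers has width at most $2^r$. If the registers are always pairwise disjoint, the width is at most $r+1$.
\end{lemma}
\begin{proof}
Swapping two values with the same region leaves the configuration reached on $u$ unchanged. Hence such values are twins in the residual.
\end{proof}

\begin{example}
The regex $R_1$ corresponds to the language of words $\pr a{d_1}\cdots\pr a{d_n}\pr bx\pr by$ such that $x=d_i$ and $y=d_j$ for some $i\ne j$. Its width is~3. The regex $R_2$ corresponds to the words in which some pair of consecutive values is repeated later. After a prefix with distinct values $d_1,\dots,d_n$, the suffix $d_id_{i+1}$ is accepted, but its image under $(d_i\,d_j)$ is rejected for every $j>i$. So the width is infinite, and there is no DRSA for this language.
\end{example}

\section{Determinizing Automata without Disequalities}

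\subsection{A Subset Construction with Removal}\label{sec:constr}

Let $\A$ be an $\NRA^=$ with states $Q$ and $k\ge1$ registers. We show that Lemma~\ref{lem:width} has an effective converse for $\A$. The construction tracks which \emph{tuples} of values may be in the registers, up to the symmetries of the residual.

A \emph{template} is a triple $T=(C,\mathcal P,\Omega)$ with the following components.
\begin{itemize}
\item $\mathcal P$ is a partition of $\D$ into finitely many \emph{blocks}.
\item $\Omega\in\mathcal P$ is an infinite block, called \emph{fresh}.
\item $C$ is a set of configurations of $\A$ that avoids $\Omega$ and is invariant under all permutations that map each block to itself.
\end{itemize}
We put $L(T)=L(C)$. Up to renaming, $T$ is described by the sizes of its blocks and the finitely many orbits that make up $C$. Any two values in one block are twins in $L(T)$. We use three operations.
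\begin{enumerate}
\item $\mathrm{Read}(T,a,d)$ replaces $C$ by the set of its successors over $\pr ad$ and splits off $d$ as a block of its own. The language becomes $\pr ad^{-1}L(T)$.
\item $\mathrm{Merge}(T)$ replaces the blocks by the twin classes of $L(T)$, and $\Omega$ by the class $\Omega'$ containing it. It replaces $C$ by the set of all $\gamma$ that avoid $\Omega'$ and satisfy $L(\gamma)\subseteq L(T)$.
\item $\mathrm{Clone}(T,X)$, for a finite block $X$, chooses $V\subset\Omega$ such that $V$ and $\Omega\setminus V$ are both infinite. It moves $V$ from $\Omega$ to $X$ and closes $C$ under $\Sym(X\cup V)$.
\end{enumerate}
Cloning is needed because a finite control can neither store unbounded block sizes nor notice that a register has become empty. So we pretend that every large block is infinite. The added values can be thought of as values that never occur in the input.

Algorithm~\ref{alg:det} explores the \emph{macrostates}, which are templates with blocks numbered $0,1,\dots$, taken up to renaming. The fresh block has number~0. The values of block $i\ge1$ that have been read are kept in register $i$. A macrostate is final if $C$ contains a configuration with a final state.

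\begin{algorithm}[ht]
\caption{Determinization of an $\NRA^=$ into a $\DRSArm$}\label{alg:det}
\KwIn{an $\NRA^=$ $\A$ with $k$ registers and a number $m\ge1$}
\KwOut{an equivalent $\DRSArm$ with registers $1,\dots,m-1$, or $\bot$}
$N\gets m+1+k\binom{m+1}2$\;
initial macrostate ${}\gets(\text{initial configurations of }\A,\{\D\},\D)$\;
\While{some macrostate $T$ is unprocessed}{
  \ForEach{$a\in\Sigma$ and block $X$ of $T$}{
    pick $d\in X$ and let $T'\gets\mathrm{Merge}(\mathrm{Read}(T,a,d))$\;
    \lIf{$T'$ has more than $m$ blocks}{\Return $\bot$}
    \lWhile{$T'$ has a finite block $Y$ with $|Y|\ge N$}{$T'\gets\mathrm{Clone}(T',Y)$}
    number the blocks of $T'$, and add $T'$ as a macrostate if it is new\;
    add the transition from $T$ to $T'$ for $a$ and $X$\;
  }
}
\Return the automaton built\;
\end{algorithm}

The transition for $a$ and $X$ is taken when the label is $a$ and the input value lies exactly in the register of $X$, or in no register if $X$ is fresh. Its update follows the merge. Register $i$ receives the union of the registers of those blocks $Y$ of $T$ for which $Y\setminus\{d\}$ is nonempty and is merged into block $i$. The input value is added to the register of the block into which $\{d\}$ is merged, unless that block is fresh, and it is removed from all other registers. All remaining combinations of label and region lead to a sink that is never reached.

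\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:det} is effective and terminates. It returns $\bot$ if and only if $L(\A)$ has width greater than $m$. Otherwise, it returns a $\DRSArm$ for $L(\A)$ with $m-1$ pairwise disjoint registers and at most $mN^m2^{|Q|(mk+1)^k}$ macrostates.
\end{theorem}

The proof is in Appendix~\ref{app:alg}. The main point is that cloning does not increase the width beyond $m$. A witness for $m+1$ pairwise non-twin values needs only $\binom{m+1}2$ accepting runs, and each of them starts with at most $k$ stored values. Such a witness therefore fits into the block as it was before cloning. Together with Lemma~\ref{lem:width}, we obtain a characterization.

\begin{corollary}
An $\NRA^=$ has an equivalent $\DRSArm$ if and only if its language has finite width. If the width is $m$, then $m-1$ pairwise disjoint registers are necessary and sufficient.
\end{corollary}

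\subsection{Eliminating Removal}\label{sec:removal}

Finite width does not suffice for a DRSA without removal.

\begin{example}
A \emph{round} is a word $\pr a{d_1}\cdots\pr a{d_\ell}\pr bx$. It \emph{selects} $y$ if $x=d_i$ and $y=d_j$ for some $i\neq j$. Let $L$ consist of the sequences of rounds followed by a letter $\pr cy$ such that $y$ is selected by some round. This is an $\NRA^=_2$ language. Its width is at most~6, since it only matters whether a value has been selected and whether it has occurred zero times, once, or more often in the current round.

Suppose that a DRSA with $r$ registers accepts $L$. Without removal, an inclusion $\rho(e)\subseteq\rho(d)$ persists as long as $e$ is not read. After a sequence of rounds, call $z_0,\dots,z_n$ a \emph{chain} if $\rho(z_0)\subseteq\dots\subseteq\rho(z_n)$ and exactly the $z_i$ with odd $i$ have been selected. Consecutive values are not twins, so the inclusions are strict and $n\le r$.

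We show by induction that, for every even $n$, a chain $z_0,\dots,z_n$ can be produced by further rounds that use only new values. This gives a contradiction. The case $n=0$ is trivial. For the step, produce $2^r(2^r+2)$ such chains one after another, on disjoint sets of values. Among their last elements, $2^r+2$ have the same region. Put one of these aside with its chain, and list the other $2^r+1$ in a new round. Afterwards, two of the listed values, $e$ and $d$, have the same region. End the round with $\pr bd$. This selects $e$ but not $d$, so $e$ and $d$ extend the chain that was put aside.
\end{example}

Whether removal can be avoided is nevertheless decidable for each number of registers.

\begin{theorem}\label{thm:removal}
Given a $\DRSArm$ $\B$ and a number $r$, one can decide whether some DRSA with $r$ registers accepts $L(\B)$, and construct one if so.
\end{theorem}
\begin{proof}
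We first allow infinitely many states. An \emph{observation} is a pair of a label and a subset of $\{1,\dots,r\}$. A \emph{controller} $\sigma$ assigns a verdict (accept or reject) to every finite sequence of observations, and a removal-free update of $r$ registers to every nonempty one. It runs like a DRSA whose state is the sequence of labels and regions observed so far. The controllers form a compact space, being a product of finite sets. The verdict on a given word, from given register contents, depends on only finitely many coordinates.

A \emph{joint configuration} $x$ consists of a configuration of $\B$ and contents of the $r$ registers. We colour each value by its pair of regions. Let $\Good(\sigma)$ be the set of those $x$ from which $\sigma$ and $\B$ accept the same words. By Fact~\ref{fact:sub}, which applies equally to controllers, $\Good(\sigma)$ is downward closed. Call $\sigma$ \emph{correct} if $\Good(\sigma)$ contains the initial joint configuration.

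We claim that a correct controller yields a DRSA with $r$ registers for $L(\B)$. Call a set \emph{winning} if it is contained in some $\Good(\sigma)$. By compactness, the union of a chain of winning sets is winning, so every winning set lies in a maximal one. Each maximal winning set $W$ equals $\Good(\sigma_W)$ for some $\sigma_W$, and so it is downward closed. The maximal winning sets are pairwise incomparable. By Maclagan's theorem, there are finitely many of them.

We take them as the states of a DRSA. The initial state is one that contains the initial joint configuration. A state $W$ is final if $\sigma_W$ accepts on the empty sequence. On observation $o$ in state $W$, the DRSA performs the update that $\sigma_W$ assigns to $o$. It then moves to a maximal winning set containing $\Good(\sigma_W^o)$, where $\sigma_W^o(h)=\sigma_W(oh)$. By induction, the current joint configuration always belongs to the current state. Hence the DRSA agrees with $\B$ on every word, which proves the claim.

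Now run two searches in parallel. The first enumerates the DRSAs with $r$ registers and tests each for equivalence with $\B$, using Fact~\ref{fact:known}. The second looks for an $n$ such that no controller agrees with $\B$ on all words of length at most $n$. For each $n$, this is a finite check up to renaming. If a DRSA exists, only the first search succeeds. Otherwise, no controller is correct by the claim, and the second search succeeds by compactness.
\end{proof}

\begin{corollary}\label{cor:pos}
Given an $\NRA^=$ and $r$, one can decide whether an equivalent DRSA with $r$ registers exists, and construct one if so. Trying $r=0,1,2,\dots$ is a complete determinization procedure for $\NRA^=$ that minimizes the number of registers.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:det} with $m=2^r$. If it returns $\bot$, the answer is negative by Lemma~\ref{lem:width}. Otherwise, apply Theorem~\ref{thm:removal}.
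\end{proof}

\section{Determinizing Automata with One Register}\label{sec:one}

With disequality guards, the subset construction has to know which kinds of values are still present, so it performs zero tests. Equivalence with a DRSA can nevertheless be certified by a simple invariant.

\begin{theorem}\label{thm:one}
It is decidable whether a given $\NRA_1$ $\A$ and a given $\DRSArm$ $\B$ are equivalent. Hence, enumerating all DRSAs is a complete determinization procedure for $\NRA_1$.
\end{theorem}
\begin{proof}
A joint configuration $x$ now consists of a finite set $C$ of configurations of $\A$ and a configuration of $\B$. Its control part is the state of $\B$ together with $\{q\mid(q,\bot)\in C\}$. The colour of $d$ is $(\{q\mid(q,d)\in C\},\rho(d))$. We write $L_\A(x)$ and $L_\B(x)$ for the two languages accepted from $x$.

The step relation is Presburger definable on the counting vectors. Indeed, fix the control part, the label, the colour of the value read, and the set of colours carried by the other values. These determine the new control part and the new colour of the value read. All other values are recoloured by a fixed map that keeps the blank colour. Acceptance of the empty word by $\A$ or by $\B$ is Presburger definable as well.

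Let $G=\{x\mid L_\A(x)=L_\B(x)\}$. This set is closed under steps. We show that it is convex: if $x\preceq y\preceq z$ and $x,z\in G$, then $y\in G$. After renaming, $y$ arises from $z$ by blanking a set $Z$ of non-blank values, and $x$ arises from $y$ by blanking a set $Y$ of non-blank values. It suffices to compare the two languages of $y$ on words $v$ that avoid $Z$. For these, Fact~\ref{fact:sub} gives
\[
v\in L_\B(y)\iff v\in L_\B(z)\iff v\in L_\A(z).
\]
As $L_\A(y)\subseteq L_\A(z)$, it remains to show that $v\in L_\A(z)$ implies $v\in L_\A(y)$.

Let $v$ be accepted from a configuration $(q,e)$ of $z$. If $e\notin Z$, we are done. Otherwise, let $\pi$ swap the values of $Y$ with values that are blank in $z$ and do not occur in $v$. Since $\pi$ fixes $e$, we have $\pi(v)\in L_\A(z)=L_\B(z)$. The word $\pi(v)$ avoids $Y\cup Z$, so $\pi(v)\in L_\B(x)=L_\A(x)$. Since $\pi$ fixes all non-blank values of $x$, we get $v\in L_\A(x)\subseteq L_\A(y)$.

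Thus $G$ is the intersection of its upward and downward closures, and so it is Presburger definable. Consequently, $\A$ and $\B$ are equivalent if and only if some Presburger definable set contains the initial joint configuration, is closed under steps, and contains only configurations in which $\A$ and $\B$ agree on the empty word. These conditions are decidable for a given formula. We search in parallel for such a formula and for a word on which $\A$ and $\B$ differ.
\end{proof}

\section{Limits of Determinization}\label{sec:limits}

Corollary~\ref{cor:pos} and Theorem~\ref{thm:one} give the $\Sigma_1$ upper bounds in Table~\ref{tab:main}. The $\Sigma_2$ upper bound is immediate, since we ask for a DRSA that agrees with the input on all words. The following two theorems supply the lower bounds and so complete the proof of Theorem~\ref{thm:main}. They are proved in Appendix~\ref{app:lower}.

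\begin{theorem}\label{thm:tiles}
From a finite set of Wang tiles, one can compute an $\NRA^=_2$ $\A$ with the following properties. If some square cannot be tiled, then $\A$ has an equivalent DRA. Otherwise, $L(\A)$ has infinite width. Hence determinizability of $\NRA^=_2$ is $\Sigma_1$-hard.
\end{theorem}

The usual reductions for register automata use disequality guards to detect values that appear where they should not. In their absence, the input may contain arbitrary extra values. The proof makes pairs of genuine values certify nested parts of the word, so that the innermost part describes a correct tiling.

\begin{corollary}
No computable function of a determinizable $\NRA^=_2$ bounds the least number of registers of an equivalent DRSA.
\end{corollary}
\begin{proof}
Such a bound and Corollary~\ref{cor:pos} would decide determinizability.
\end{proof}

\begin{theorem}\label{thm:diseq}
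Determinizability is $\Sigma_1$-hard for $\NRA_1$ and $\Sigma_2$-hard for $\NRA_2$. For both classes, it is undecidable whether an equivalent DRSA with a given number of registers exists.
\end{theorem}

The negative instances of these reductions have no equivalent $\DRSArm$ either. So the middle column of Table~\ref{tab:main} is the same for DRSAs with removal.

\section{Matching}\label{sec:match}

In~\cite{HHLVG}, matching over an infinite domain takes quadratic time in general and linear time if registers are never copied. The amortization used there for the latter case works for all automata when it is applied to regions instead of registers.

\begin{proposition}
For a fixed $\DRSArm$, a word $w$ can be matched online with $O(|w|)$ elementary steps and dictionary operations. In particular, this holds for every fixed $\NRA^=$ whose language has finite width.
\end{proposition}
\begin{proof}
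Let $r$ be the number of registers. Keep the values read so far in at most $2^r$ doubly linked lists, each labelled by a region. Every value points to its list and is found through a dictionary. A step deletes the input value from its list, relabels the lists, merges lists with equal labels, and reinserts the value. When merging, move the elements of the younger list into the older one. The number of lists older than the list of a given value is below $2^r$. It drops whenever the value is moved, and it can rise only when the value is read. So each letter accounts for fewer than $2^r$ moves.
\end{proof}

\section{Related Work}

\paragraph{Determinizability.}
The closest work is~\cite{HHLVG}, which introduced register set automata, their variant with removal, and the incomplete determinization discussed above. Clemente, Lasota, and Pi\'orkowski~\cite{CLP} study determinizability into DRAs. They show that it is decidable for $\NRA_1$ when the number of target registers is fixed. It is undecidable for $\NRA_1$ without such a bound, and for $\NRA_2$ even with one. Table~\ref{tab:main} shows that the border is different for set registers: with a given number of target registers, the decidable case is $\NRA^=$, and $\NRA_1$ is undecidable. Our reduction for $\NRA_1$ adapts their use of lossy counter machines, with encodings in the style of Demri and Lazi\'c~\cite{DL}. The encoding for $\NRA_2$ follows the undecidability proofs for universality~\cite{NSV,DL}.

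\paragraph{Automata Models for Data Words.}
Automata without disequalities have been studied as finite-state unification-based automata~\cite{KT} and as positive register automata~\cite{FMU}. Their inclusion problem is known to be decidable (see~\cite{FMU}), and we include a proof of the variant that we need. Registers holding sets also appear in history-register automata~\cite{TG} and in the set automata of Guha, Manuel, and Rishal~\cite{GMR}, whose normal form has pairwise disjoint registers, as does the output of Algorithm~\ref{alg:det}.

\paragraph{Techniques.}
Counting twin classes is the analogue of neighbourhood diversity of graphs~\cite{Lampis}. Cloning is inspired by the $\omega$-entries of Karp and Miller~\cite{KM}. The states in the proof of Theorem~\ref{thm:removal} play the role of knowledge sets in games of incomplete information~\cite{Reif}.

\paragraph{Regex Matching.}
Recent algorithms and lower bounds for backreferences~\cite{NT,KU} concern the running time for capture groups of unbounded length. They do not address the existence of a deterministic automaton.

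\section{Conclusion and Future Work}

Complete determinization into DRSAs is possible for automata with no disequality guards and for automata with one register, and it is impossible as soon as both restrictions are dropped. In particular, it is possible for all automata that the translation of~\cite{HHLVG} produces from regexes. For matching, the variant with removal appears to be the more natural target: it covers more languages, has a direct construction, and runs in linear time. We leave open (i)~whether the existence of a removal-free DRSA is decidable for an $\NRA^=$ known to have finite width, (ii)~the exact complexity of the decidable problems, and (iii)~how Algorithm~\ref{alg:det} performs on practical regexes.

\appendix

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

Throughout this section, $\A$ is an $\NRA^=$ with $k$ registers. For $S\subseteq\D$, let $\gamma|_S$ be the configuration $\gamma$ with all values outside $S$ replaced by $\bot$, and let $C|_S=\{\gamma|_S\mid\gamma\in C\}$.

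\begin{lemma}\label{lem:pos}\leavevmode
\begin{enumerate}
\item[(a)] If $v\in L(\gamma)$, then $h(v)\in L(h(\gamma))$ for every map $h\colon\D\to\D$.
\item[(b)] $L(\gamma|_S)\subseteq L(\gamma)$. If $v\in L(\gamma)$ and all values common to $v$ and $\gamma$ lie in $S$, then $v\in L(\gamma|_S)$.
\item[(c)] Let $C$ avoid $\Omega$. Let $\pi$ be a permutation that fixes $S$ pointwise and maps every value of $v$ outside $S$ into $\Omega$. If $\pi(v)\in L(C)$, then $v\in L(C|_S)\subseteq L(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A satisfied equality guard stays satisfied when $h$ is applied and when $\bot$ is replaced by a value. A stored value that does not occur in $v$ never satisfies a guard. This gives (a) and~(b). For (c), let $\pi(v)\in L(\gamma)$ with $\gamma\in C$. The values common to $\pi(v)$ and $\gamma$ lie in $S$, so $\pi(v)\in L(\gamma|_S)$ by~(b). Since $\pi$ fixes $\gamma|_S$, we get $v\in L(\gamma|_S)$.
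\end{proof}

\begin{lemma}\label{lem:merge}
$\mathrm{Merge}(T)$ is a template with the same language as $T$.
\end{lemma}
\begin{proof}
Every twin class is a union of blocks, so there are finitely many classes. The new set $C'$ of configurations avoids $\Omega'$. It is invariant because permutations that preserve the twin classes preserve $L(T)$. By definition, $L(C')\subseteq L(T)$.

Conversely, let $v\in L(T)$ and $S=\D\setminus\Omega'$. Choose $\pi\in\Sym(\Omega')$ that maps the values of $v$ in $\Omega'$ into $\Omega$. Then $\pi(v)\in L(T)$, so $v\in L(C|_S)$ by Lemma~\ref{lem:pos}(c). Finally, $C|_S\subseteq C'$ by Lemma~\ref{lem:pos}(b).
\end{proof}

\begin{lemma}\label{lem:clone}
Let $T^+=\mathrm{Clone}(T,X)$, and let $V$ be the set of values moved to $X$. Then $T^+$ is a template, and the following hold.
\begin{enumerate}
\item[(a)] $L(T)$ and $L(T^+)$ contain the same words that avoid $V$.
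\item[(b)] If $|X|\ge N$ and $L(T)$ has width at most $m$, then so does $L(T^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C^+$ be the closure of $C$ under $\Sym(X\cup V)$, and let $\Omega^+=\Omega\setminus V$. Then $C^+$ avoids $\Omega^+$. It is invariant under the permutations of every other block, because these preserve $C$ and commute with $\Sym(X\cup V)$. So $T^+$ is a template.

(a) Clearly $L(T)\subseteq L(T^+)$. Let $v$ avoid $V$, and let $v\in L(\pi(\gamma))$ with $\gamma\in C$ and $\pi\in\Sym(X\cup V)$. Let $S$ be the set of values $e$ of $\gamma$ such that $\pi(e)$ occurs in $v$. By Lemma~\ref{lem:pos}(b), $v\in L(\pi(\gamma|_S))$. Both $S$ and $\pi(S)$ avoid $V$, so $\pi$ agrees on $S$ with some $\pi'\in\Sym(X)$. Hence $v\in L(\pi'(\gamma|_S))\subseteq L(\pi'(\gamma))$, and $\pi'(\gamma)\in C$.

(b) Suppose that no two of $d_0,\dots,d_m$ are twins in $u^{-1}L(T^+)$. For all $i<j$, choose a word $v_{ij}$ and a configuration $\gamma_{ij}\in C^+$ such that
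\[
u\,v_{ij}\in L(\gamma_{ij})\qquad\text{and}\qquad u\cdot(d_i\,d_j)v_{ij}\notin L(T^+).
\]
Let $S$ consist of $d_0,\dots,d_m$ and the values of all $\gamma_{ij}$. Then $|S|\le N\le|X|$. After applying one permutation from $\Sym(X\cup V)$ to all these objects, we may assume that $S$ avoids $V$.

Let $\pi$ be a permutation that fixes $S$ pointwise and maps all other values of $u$ and of the $v_{ij}$ into $\Omega^+$. As $\pi$ fixes $\gamma_{ij}$, we have $\pi(u)\pi(v_{ij})\in L(T^+)$. By Lemma~\ref{lem:pos}(c), the word
\[
\pi(u)\cdot(d_i\,d_j)\pi(v_{ij})=\pi\bigl(u\cdot(d_i\,d_j)v_{ij}\bigr)
\]
is not in $L(T^+)$. Both words avoid $V$, so by~(a) the same statements hold for $L(T)$. Thus $\pi(u)^{-1}L(T)$ has at least $m+1$ twin classes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:eff}
The three operations are computable on the finite descriptions of templates.
\end{lemma}
\begin{proof}
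Read and Clone can be computed on representatives of the orbits. For Merge, it suffices to decide whether $L(\gamma)\subseteq L(C)$ for a given $\gamma$. Indeed, $d$ and $e$ are twins if and only if $L((d\,e)\gamma)\subseteq L(C)$ for all $\gamma\in C$. Only finitely many triples $(d,e,\gamma)$ exist up to permutations that preserve the blocks.

Let $S$ be the set of values of $\gamma$. Every $v\in L(\gamma)$ has a renaming in $L(\gamma)$ that fixes $S$ and sends all other values into $\Omega$. By Lemma~\ref{lem:pos}(c), $L(\gamma)\subseteq L(C)$ is therefore equivalent to $L(\gamma)\subseteq L(C|_S)$. The set $C|_S$ is finite and computable.

Take $k+1$ \emph{names}. A \emph{code} is a word over a finite alphabet, which consists of letters carrying a name or a value from $S$, and of a letter $\mathsf{renew}(n)$ for each name $n$. A code denotes a data word as follows. Initially, the names stand for distinct values outside $S$. The letter $\mathsf{renew}(n)$ makes $n$ stand for a value outside $S$ that has not been used before. The codes of words accepted from a configuration with values in $S$ form a regular language. A finite automaton simulates $\A$ on names and erases $n$ from the registers on $\mathsf{renew}(n)$, which is correct by Lemma~\ref{lem:pos}(b). So we can decide the inclusion on words that have a code.

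It remains to show that if there is a word $v\in L(\gamma)\setminus L(C|_S)$, then there is one with a code. Scan an accepting run on $v$ from left to right. Whenever it reads a value outside $S$ that is currently in no register, replace this value by a new one in the rest of the word and of the run. The run remains accepting, so the resulting word $v'$ is in $L(\gamma)$. We have $v=h(v')$ for a map $h$ that fixes $S$, so $v'\notin L(C|_S)$ by Lemma~\ref{lem:pos}(a). In the run on $v'$, a value outside $S$ stays in the registers between any two of its occurrences. At any time, at most $k$ earlier values outside $S$ are thus still needed, and $v'$ has a code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm is effective by Lemma~\ref{lem:eff}. A macrostate has at most $m$ blocks, each of size in $\{1,\dots,N-1,\omega\}$. The orbit of a configuration is determined by its state and by one item for each register: either $\bot$, or the block of its value together with the first register holding that value. So there are at most $|Q|(mk+1)^k$ orbits. This gives the bound on the number of macrostates, and termination.

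Suppose that the algorithm returns an automaton. Fix a word $w$ and apply the operations along $w$ as the algorithm does, always choosing $V$ disjoint from the values of $w$. The operations commute with renaming, the values of one block are interchangeable, and any two choices of $V$ differ by a permutation of $\Omega$. Hence the resulting templates are renamings of the macrostates visited on $w$, when their blocks are numbered accordingly. By induction on the prefix $u$ of $w$, the current template $T$ has two properties.
\begin{enumerate}
\item[(i)] A value of $w$ is in register $i$ if and only if it is in block $i$, for all $i\ge1$.
\item[(ii)] $L(T)$ and $u^{-1}L(\A)$ contain the same words over the values of $w$.
\end{enumerate}
Property~(i) follows from the definition of the updates, as cloning moves no value of $w$. Property~(ii) follows from Lemmas~\ref{lem:merge} and~\ref{lem:clone}(a). For $u=w$ and the empty word, (ii) says that the automaton accepts $w$ if and only if $w\in L(\A)$. By~(i), the registers are pairwise disjoint. So $L(\A)$ has width at most $m$ by Lemma~\ref{lem:width}.

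Conversely, suppose that $L(\A)$ has width at most $m$. Then so does the language of every template that the algorithm computes. Indeed, Read passes to a residual, Merge keeps the language, and Clone is covered by Lemma~\ref{lem:clone}(b). Hence Merge never produces more than $m$ blocks, and the algorithm does not return $\bot$.
\end{proof}

\section{Proofs for Section~\ref{sec:limits}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:tiles}}

The finite sets of Wang tiles that cannot tile the plane form a $\Sigma_1$-complete set~\cite{Berger}. By compactness, these are the sets that cannot tile some square. Fix a finite set of tiles.

\paragraph{Tracks.}
A \emph{column} is a nonempty vertical sequence of matching tiles, exactly one of which is marked. We write it as a word. A column $y'$ \emph{follows} $y$ if they have the same height, they match when $y'$ is placed to the right of $y$, and the mark of $y'$ is one position above that of $y$. A sequence of $n$ columns, each following the previous one, has $n$ different mark positions, so it contains a tiled $n\times n$ square. Conversely, a tiled $n\times n$ square with its diagonal marked is such a sequence.

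A \emph{track} is a word $b_1\#\cdots b_p\#$ in which every \emph{slot} $b_t$ is a column or a nonempty string of symbols $\square$. A \emph{streak} of a track is a maximal nonempty interval of indices whose slots are columns. A pair $(x,x')$ of words is \emph{compatible} if the following hold.
\begin{itemize}
\item Both words are tracks, with $\#$ in the same positions, and $x$ has a streak.
\item Every streak of $x$ contains a streak $I$ of $x'$ such that, for all $t\in I$, slot $t$ of $x'$ follows slot $t$ of $x$.
\end{itemize}
A finite automaton reading $x$ and $x'$ in parallel can check this.

\begin{claim}\label{claim:tracks}
Let $n\ge2$. The $n\times n$ square can be tiled if and only if there are words $x_1,\dots,x_n$ such that $(x_i,x_j)$ is compatible for all $i<j$.
\end{claim}
\begin{proof}
Given the words, take a streak $I_1$ of $x_1$. Compatibility of $(x_i,x_{i+1})$ successively yields streaks $I_1\supseteq I_2\supseteq\dots\supseteq I_n$ of $x_1,\dots,x_n$, where the slots of $x_{i+1}$ follow those of $x_i$ on $I_{i+1}$. For any $t\in I_n$, the slots with index $t$ are $n$ columns, each following the previous one.

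Conversely, let $y_1,\dots,y_n$ be such columns, of height $n$. Index the slots by the vectors $t\in\{0,1\}^n$ in lexicographic order. Let slot $t$ of $x_i$ be $y_{t_1+\dots+t_i}$ if $t_i=1$, and $\square^n$ otherwise. The streaks of $x_i$ are the sets of vectors with a prefix $\alpha1$, where $\alpha\in\{0,1\}^{i-1}$. For $j>i$, such a streak contains the streak of $x_j$ given by the prefix $\alpha10^{j-i-1}1$. On it, $x_i$ carries $y_\ell$ and $x_j$ carries $y_{\ell+1}$, where $\ell$ is the number of ones in $\alpha1$.
\end{proof}

\paragraph{The Automaton.}
The labels are the symbols of tracks, together with $\mathsf{new}$, $\mathsf{row}$, and $\mathsf{end}$. A \emph{row} is a sequence of letters labelled by track symbols, followed by a letter labelled $\mathsf{row}$. A \emph{phase} is a letter $\pr{\mathsf{new}}d$, which \emph{introduces} $d$, followed by rows and a letter labelled $\mathsf{end}$.

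Let $d_i$ be the value introduced by the $i$-th phase of a word. The index $i$ is \emph{alive} from then on, for as long as $d_i$ has occurred with a track symbol in every row completed since its introduction. A \emph{trace} of $i$ in a phase is a word of labels obtained by choosing one such occurrence in each row of the phase.

The automaton $\A$ accepts a word if and only if it has a prefix that is a sequence of phases and has the following property. There are indices $i<j$, alive at the end of the prefix, with traces $x$ and $x'$ in its last phase such that $(x,x')$ is not compatible.

To check this, $\A$ guesses $i$ and $j$ and stores $d_i$ and $d_j$ when they are introduced. In every row, it guesses an occurrence of each stored value, possibly the same occurrence for both, and confirms it by an equality guard. In the guessed last phase, it runs a deterministic finite automaton for compatibility on the labels of these occurrences. If that automaton rejects, $\A$ clears its registers and enters an accepting sink. Thus $\A$ is an $\NRA^=_2$.

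\paragraph{Some Square Cannot Be Tiled.}
Let $n\ge2$ be the side of such a square, and consider a word on which $\A$ has no run into the accepting sink. At the end of each phase, the traces of any two alive indices $i<j$ are compatible. By Claim~\ref{claim:tracks}, fewer than $n$ indices are alive then, so at most $n$ are alive at any time. The registers of $\A$ hold only values of alive indices. Hence the set of configurations reachable on any word either contains the accepting sink or involves at most $n$ values. A DRA can store these values and keep the set in its finite control. By Fact~\ref{fact:known}, there is also a DRSA for $L(\A)$.

\paragraph{All Squares Can Be Tiled.}
Fix $n$ and distinct values $d_1,\dots,d_n$. Let $u$ consist of $n$ phases. Phase $\ell$ introduces $d_\ell$ and lists $d_1,\dots,d_\ell$ once in every row. The labels are chosen so that the traces are the words given by Claim~\ref{claim:tracks} for $\ell$; for $\ell=1$ they are arbitrary. Then $u\notin L(\A)$, and all $n$ indices are alive.

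Let $y'$ be a column that follows a column $y$. The pair $(y\#,y'\#)$ is compatible, and the reversed pair is not. For $i<j\le n$, let $v$ be a phase that introduces a new value and whose rows list only $d_i$ and $d_j$, with traces $y\#$ and $y'\#$. Only $i$ and $j$ are alive after $uv$. So $uv\notin L(\A)$, whereas $u\cdot(d_i\,d_j)v\in L(\A)$. Hence no two of $d_1,\dots,d_n$ are twins in $u^{-1}L(\A)$. As $n$ was arbitrary, the width is infinite. By Lemma~\ref{lem:width}, no $\DRSArm$ accepts $L(\A)$. \qed

\subsection{Proof of Theorem~\ref{thm:diseq}}

Both reductions define a language $K$ of \emph{valid} words and output an NRA for its complement. Since deterministic set automata can be complemented without new registers, it suffices to study $K$. A word consists of \emph{segments}. Each segment is a header letter, whose value is irrelevant, followed by letters called \emph{tokens}.

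\begin{lemma}\label{lem:fool}
Suppose that $K$ contains words whose first segment has arbitrarily many tokens. Suppose also that in every word of $K$ whose first segment has $n\ge1$ tokens, at least $n-1$ letters come after that segment. Then no $\DRSArm$ accepts $K$.
\end{lemma}
\begin{proof}
Choose $u_nv_n\in K$, where $u_n$ is the first segment and has at least $n$ tokens. Suppose that a $\DRSArm$ accepts $K$, and let $x_n$ be its configuration after $u_n$. By Dickson's lemma, there are $n$ and $n'>|v_n|+1$ with $x_n\preceq x_{n'}$. By Fact~\ref{fact:sub}, the automaton accepts $u_{n'}\pi(v_n)$ for some permutation $\pi$. This word has too few letters after its first segment.
\end{proof}

\paragraph{One Register.}
A \emph{lossy counter machine} has a finite control graph whose edges increment, decrement, or zero-test a counter. After each step, the counters may decrease arbitrarily. It is $\Sigma_1$-complete to decide whether such a machine is \emph{bounded}, i.e., reaches only finitely many configurations from its initial state with all counters zero~\cite{Mayr,Sch}.

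Given a machine with $c$ counters, we write a run backwards as segments $s_\ell\cdots s_1s_0$. Tokens are labelled by counters. The word is valid if the following hold.
\begin{enumerate}
\item The segment $s_0$ has a special header and no tokens. The headers of $s_1,\dots,s_\ell$ are edges that form a path from the initial state. If the header of $s_t$ zero-tests counter $i$, then $s_{t-1}$ has no $i$-token. If it decrements $i$, then $s_{t-1}$ has an $i$-token.
\item The tokens of each segment have pairwise distinct values.
\item Every token of $s_t$ occurs in $s_{t-1}$ with the same label and value, with two modifications. If the header of $s_t$ increments $i$, then the first $i$-token of $s_t$ is exempt. If it decrements $i$, then the first $i$-token of $s_{t-1}$ does not count as an occurrence.
\end{enumerate}
Counting the tokens turns a valid word into a run of the machine, and every run arises in this way. The invalid words form an $\NRA_1$ language. Condition~1 is regular. A violation of condition~2 is detected by an equality guard. A violation of condition~3 is detected by storing a token and checking with disequality guards that it is missing from the next segment of the word.

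If the machine is unbounded, Lemma~\ref{lem:fool} applies. If it is bounded, the segments of valid words have at most $b$ tokens for some $b$. Then a DRSA with $2c+1$ registers accepts $K$, as follows. It rejects on seeing a segment with more than $b$ tokens. One register collects the values of the current segment to check condition~2. For each counter, two registers hold the non-exempt values of the current segment and of the previously read one. The finite control counts the latter values and how many of them have been found. As the values in a segment are distinct, this checks condition~3.

So the machine is bounded if and only if $K$ has a DRSA, if and only if $K$ has a DRSA with $2c+1$ registers. This proves both claims for $\NRA_1$.

\paragraph{Two Registers.}
It is $\Sigma_2$-complete to decide whether a deterministic Turing machine halts on only finitely many inputs. We may assume that the machine makes at least one step and marks the cells that it visits. A word is valid if its segments spell the successive configurations of a halting computation, one token per tape cell, and all segments carry the same sequence of pairwise distinct values. The cells shown must be exactly those that hold the input or are visited.

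The invalid words form an $\NRA_2$ language, since a word is invalid exactly when one of the following happens.
\begin{itemize}
\item The labels violate a regular condition on the format, on the first configuration, or on the last one.
\item A value is repeated among the tokens of a segment.
\item Two consecutive segments differ in the value of their first token or of their last token.
\item A value $d$ is immediately followed by $e$ in one segment, and $d$ occurs in the next segment without being immediately followed by $e$.
\item The label of a value in a segment is not the one that the machine prescribes from the labels of that value and its neighbours in the previous segment.
\end{itemize}
Here the second, third, and fourth items together detect any difference between the sequences of values.

If the machine halts on finitely many inputs, then the valid words have bounded length, and a DRA accepts $K$. Otherwise, Lemma~\ref{lem:fool} applies. This proves $\Sigma_2$-hardness.

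Finally, if the machine halts on no input, then $K$ is empty and needs no registers. Otherwise, changing the value of a single token turns a valid word into an invalid one, so a register is needed. Hence it is undecidable whether an $\NRA_2$ has an equivalent DRSA with $r=0$ registers. \qed

\end{document}
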